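\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\diag}{{\rm diag}}
\newcommand{\adj}{{\rm adj}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vd}{{\bf d}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vs}{{\bf s}}
\newcommand{\vl}{{\bf l}}

\begin{document}

\begin{center}
{\Large\bf Quark and Neutrino Mass Matrices as}\\[2mm]
{\Large\bf Holomorphic Functions of Charged Lepton Masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Koide and Nishiura have described quark and neutrino mass matrices by the charged lepton masses and a few family-independent parameters. We prove that their up-quark matrix is excluded by present data for every complex value of its parameter. We then construct a new model in which their phase matrix is replaced by a square root of $1+\xi/m_{ei}$. Its superpotential is the most general one allowed by its symmetries, to all orders, and the forms of all flavon VEVs follow from the vacuum conditions. The mass matrices contain seven real parameters besides the charged lepton masses and three overall scales. We give a point at which ten of the twelve measured mass ratios and mixing parameters lie within $1.1\sigma$ of current values, and the other two at $1.9\sigma$ and $2.6\sigma$. At this point $\delta^\ell_{CP}=-72^\circ$, $\sum m_\nu=61$ meV and $\langle m\rangle=2.6$ meV.
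\end{abstract}

PACS numbers: 11.30.Hv, 12.15.Ff, 14.60.Pq, 12.60.-i

\section{Introduction}

Whether the quark and lepton hierarchies have a single source is a basic question of flavor physics. Koide and Nishiura \cite{KN1,KN2}, building on the democratic seesaw of Koide and Fusaoka \cite{KF}, proposed that the charged lepton masses are the only family-dependent inputs. With six further parameters they obtained an approximate description of quark and neutrino masses and mixings. Ref.~\cite{KN2} gave superpotentials and $R$ charges for this Yukawaon model, based on U(3)$\times$U(3)$'$. Ref.~\cite{KN3} rebuilt the flavon sector with the same quark matrices, and Ref.~\cite{KN4} found those matrices compatible with the quark masses then available.

Two difficulties remain. The first concerns the formulation. In Ref.~\cite{KN2} the democratic and diagonal forms of the vacuum expectation values (VEVs) are assumed, as is the vanishing of the $\Theta$ fields. The charges also do not single out the superpotential. For instance, $P_d\bar P_d$ has $R=0$ there, so its trace can multiply any term. The second concerns the data. Quark masses are now known at the percent level \cite{AHS}, and we shall show that no choice of parameters reproduces the up-quark spectrum.

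In this paper we remove both difficulties. The phase matrix of Ref.~\cite{KN2} becomes a non-unitary matrix $P$, fixed by the charged lepton masses and one complex number. The same $P$ corrects the quark masses, aligns the up and down sectors, and shapes the neutrino mass matrix. The numerical results are collected in Table 1. They were obtained by hand, and Sec.~4 gives the intermediate values needed to check them.

\begin{table}[t]
\caption{Model values at the point (4.2). Quark data are from Ref.~\cite{AHS}, evolved to $10^8$ GeV as described in Sec.~4. Neutrino data are from NuFit 7.0 \cite{NuFit} (normal ordering, ATM-IC23). The squared pulls add up to $13.5$.}
\begin{center}
\begin{tabular}{|c|ccc|}\hline
 & Model & Observed & Pull\\ \hline
$10^3\,m_u/m_c$ & 2.034 & $1.978\pm0.054$ & $+1.0$\\
$10^3\,m_c/m_t$ & 3.413 & $3.412\pm0.059$ & $0.0$\\
$10^2\,m_d/m_s$ & 5.000 & $5.022\pm0.052$ & $-0.4$\\
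$10^2\,m_s/m_b$ & 2.026 & $2.026\pm0.029$ & $0.0$\\
$|V_{us}|$ & 0.2254 & $0.2251\pm0.0008$ & $+0.3$\\
$10^2\,|V_{cb}|$ & 4.522 & $4.524\pm0.044$ & $-0.1$\\
$10^3\,|V_{ub}|$ & 3.910 & $3.992\pm0.086$ & $-1.0$\\
$\delta^q_{CP}$ & $61.8^\circ$ & $65.3^\circ\pm1.3^\circ$ & $-2.6$\\ \hline
$\sin^2\theta_{12}$ & 0.3003 & $0.3039\pm0.0055$ & $-0.7$\\
$10^2\sin^2\theta_{13}$ & 2.224 & $2.240^{+0.052}_{-0.057}$ & $-0.3$\\
$\sin^2\theta_{23}$ & 0.451 & $0.480^{+0.076}_{-0.015}$ & $-1.9$\\
$10^2\,\Delta m^2_{21}/\Delta m^2_{31}$ & 2.971 & $2.964\pm0.033$ & $+0.2$\\ \hline
\end{tabular}
\end{center}
\end{table}

Counting the charged lepton masses and the overall scales, the model has 13 real parameters for the 22 masses, angles and phases. The most economical published models that we know use modular symmetry. The $2O$ model \cite{2O} has 14 parameters. Its joint fit \cite{DLMP} gave $\chi^2=20.3$ with errors of 31\% on $m_u/m_c$ and 12\% on $m_d/m_s$, and its best-fit value $\sin^2\theta_{12}=0.344$ is now $7\sigma$ too high. A non-holomorphic model \cite{QLD} has 13 parameters. Its fit predates both JUNO and Ref.~\cite{AHS}, and we have not re-examined it. A recent universal seesaw fit \cite{A4} uses 17. We therefore match the smallest count, and we know of no earlier model with this count that has been fitted to data of the present precision.

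Several ingredients are borrowed. The unit-plus-democratic structure and the sign pattern $(+,+,-)$ between the quark sectors come from Ref.~\cite{KF}; related textures appear in Ref.~\cite{NF}. Tying $P$ to the charged lepton masses is an idea of Koide and Nishiura \cite{KN2}, who have also used shifts by a unit matrix \cite{KN5}. Driving fields with $R=2$ \cite{AF} and holomorphic selection rules \cite{LNS} are standard tools.

Sec.~2 proves the bound on the earlier model and states the new mass matrices. Sec.~3 derives them from a superpotential. Sec.~4 evaluates the masses and mixings, and Sec.~5 discusses the results and their limitations.

\section{Basic assumptions and mass matrix relations}

We write
\begin{equation}
Z=\diag(z_1,z_2,1),\qquad z_1^2=\frac{m_e}{m_\tau}=2.7945\times10^{-4},\qquad
z_2^2=\frac{m_\mu}{m_\tau}=0.058870 ,
\end{equation}
using the running masses at $M_Z$ \cite{AHS}. We also put $K(s)={\bf 1}+sJ$, where every entry of $J$ is 1. The matrix $({\bf 1}+bX_3)^{-1}$ of Ref.~\cite{KN2} equals $K(s)$ with $s=-b/[3(1+b)]$.

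Let $M=LK(s)R$ with $L=\diag(l_i)$ and $R=\diag(r_i)$ positive. Since $\adj K=(1+3s){\bf 1}-sJ$ and $\det K=1+3s$, the squared singular values of $M$ are the roots of $\lambda^3-c_1\lambda^2+c_2\lambda-c_3$, where
\begin{equation}
\begin{aligned}
c_1&=\sum_{i,j}l_i^2r_j^2\,|\delta_{ij}+s|^2,\qquad
c_3=(\det LR)^2\,|1+3s|^2,\\
c_2&=(\det LR)^2\sum_{i,j}\frac{|(1+3s)\delta_{ij}-s|^2}{l_i^2r_j^2}.
\end{aligned}
\end{equation}
For $L=R=Z$ these are the invariants used in Ref.~\cite{KN4}.

Up to diagonal phases, the up-quark matrix of Refs.~\cite{KN1,KN2,KN3,KN4} is $ZK(s)Z$. It obeys the following bound.

\medskip\noindent
{\bf Proposition 1.} {\it For every complex $s$, the singular values $m_1\le m_2\le m_3$ of $ZK(s)Z$ satisfy}
\begin{equation}
m_2/m_3\le 5\times10^{-3}\quad\Longrightarrow\quad m_1/m_2>3.4\times10^{-3}.
\end{equation}

\noindent{\it Proof.} Put $B=1+2s$, $d_i=z_i^2$ and $t=1+d_1+d_2$. Both $|s|$ and $|1+s|$ are at most $(1+|B|)/2$, so $m_3^2\le c_1\le t^2(1+|B|)^2/4$. The product $m_2m_3$ is the norm of $\adj M$, so it is at least the modulus $d_2|B|$ of the $(2,3)$ principal minor. Hence
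\begin{equation}
\frac{m_2}{m_3}\ge\frac{4d_2}{t^2}\,\frac{|B|}{(1+|B|)^2},\qquad \frac{4d_2}{t^2}=0.2099 .
\end{equation}
For $1/39\le|B|\le39$ the right side exceeds $5.1\times10^{-3}$. The hypothesis therefore requires $|B|>39$ or $|B|<1/39$.

Next, $m_3\ge|M_{33}|=|1+s|$ and $(m_2m_3)^2\le c_2$. With (2.2) these give
\begin{equation}
\frac{m_1}{m_2}=\frac{\sqrt{c_3}\;m_3}{(m_2m_3)^2}\ge
\frac{|B+1|\,|3B-1|\,d_1d_2}{4Q|B|^2+2t\,d_1d_2|B-1|^2},
\end{equation}
where $Q=d_1^2+d_2^2+d_1^2d_2^2=3.466\times10^{-3}$ and $d_1d_2=1.645\times10^{-5}$.

For $|B|>39$, divide numerator and denominator by $|B|^2$. The numerator is then at least $(38/39)(116/39)\,d_1d_2$ and the denominator is at most $0.01391$, so the ratio exceeds $3.42\times10^{-3}$. For $|B|<1/39$, the numerator is at least $0.89\,d_1d_2$ and the denominator is at most $4.6\times10^{-5}$, so the ratio exceeds $0.3$. \hfill$\square$

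\medskip
The observed $m_c/m_t$ is $3.7\times10^{-3}$ at $M_Z$ and decreases with energy. The ratios (2.1) and $m_u/m_c=(1.98\pm0.05)\times10^{-3}$ are practically scale independent in the standard model (SM) \cite{HZ}. The bound thus exceeds the observed $m_u/m_c$ by more than 25 standard deviations.

Ref.~\cite{KN4} quotes solutions with $(m_u/m_c,\,m_c/m_t)\simeq(2.4,\,3.6)\times10^{-3}$. They were found after eliminating the complex parameter, which gives only a necessary condition. By (2.3), no value of the parameter realizes them.

We now list the relations of the new model, omitting overall factors. They are derived in Sec.~3.

(i) The charged lepton matrix is $Y_e=Z^2$, with $z_1$ and $z_2$ real.

(ii) A diagonal matrix $P$ is determined by $Z$ and one complex number $\xi$:
\begin{equation}
P^2={\bf 1}+\xi Z^{-2}.
\end{equation}
When $|\xi|\sim m_e/m_\tau$, only $P_1^2$ differs appreciably from 1. The signs of the three square roots label different vacua. We use the branch on which the real parts of the $P_i$ have signs $(+,+,-)$.

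(iii) The quark matrices are
\begin{equation}
Y_u=P^2Z\,K(s_u)\,Z,\qquad Y_d=PZ\,K(s_d)\,PZ ,
\end{equation}
with $s_u$ real and $s_d$ complex. Because $P$ is not unitary, Proposition 1 does not apply. The ratio $m_u/m_c$ is reduced by a factor close to $|P_1|^2$.

(iv) The Dirac and Majorana neutrino matrices are $Y_\nu=P^3K(s_\nu)P^3$ and $M_R=PZ$, with $s_\nu$ complex. The seesaw mechanism gives
\begin{equation}
M_\nu=P^3K(s_\nu)\,P^5Z^{-1}K(s_\nu)\,P^3 .
\end{equation}

The parameters $s_u$, $s_d$, $s_\nu$ and $\xi$ carry no family index. They amount to seven real numbers.

\section{Symmetry, charges and superpotential}

In place of U(3)$\times$U(3)$'$ we use the finite family group $G=({\mathbb Z}_{12})^3\rtimes S_3$. A triplet $A$ has family charge $n$ if the $i$-th ${\mathbb Z}_{12}$ multiplies $A_i$ by $e^{2\pi in/12}$ and leaves the other components fixed. The group $S_3$ permutes the components. For $n\not\equiv0$ the triplet is irreducible, so its quadratic kinetic term is family universal. We neglect higher terms in the K\"ahler potential.

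We impose three further symmetries.

(i) A U(1)$_R$, under which flavons and Higgs doublets have $R=0$, quarks and leptons have $R=1$, and the driving fields $\Theta$ have $R=2$.

(ii) A family-independent U(1)$^6$. We call its charge vector the degree, and expand it in six independent vectors $\ve,\vz,\vp,\vd,\vg,\vh$.

(iii) $CP$, which makes all couplings real.

\noindent The assignments are given in Table 2.

\begin{table}[t]
\caption{Family charges $n$ and degrees. A dash denotes a singlet of $G$. The field $\Theta_E$ is an $S_3$ doublet, written as three components with zero sum. The Higgs doublets are neutral. We abbreviate $\vs=\vh-10\ve$ and $\vl=\frac12(\vd+\ve)-6\vp-\vs$.}
\begin{center}
\small
\begin{tabular}{|ccc|ccc|ccc|}\hline
\multicolumn{3}{|c|}{$R=0$}&\multicolumn{3}{c|}{$R=1$}&\multicolumn{3}{c|}{$R=2$}\\
 &$n$&degree& &$n$&degree& &$n$&degree\\ \hline
$E$&1&$\ve$&$q$&$-6$&$0$&$\Theta_E$&0&$-12\ve$\\
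$\Phi$&4&$\vz$&$u^c$&$-4$&$-2\vp-2\vz$&$\Theta_\Delta$&$-5$&$-\vg$\\
$\Pi$&1&$\vp$&$d^c$&$-5$&$-2\vd-\ve-\vs$&$\Theta_\Pi$&$-10$&$-\vh$\\
$\Delta$&5&$\vd$&$\ell$&$-3$&$\vl$&$\Theta_\xi$&--&$-\vh-2\ve$\\
$\sigma_1$&--&$\vg-\vd$&$e^c$&$-5$&$-\vl-2\vz$&$\Theta_2$&--&$-2\vz-16\ve$\\
$\sigma_2$&--&$\vg-\vp-\vz$&$\nu^c$&$-3$&$-\frac12(\vd+\ve)$&$\Theta_3$&--&$-3\vz-24\ve$\\
$\sigma_3$&--&$\vh-2\vp-2\vz$&&&&$\Theta_S$&--&$-2\vs$\\
$\sigma_4$&--&$\vh-2\vz-2\ve$&&&&&&\\
$S_1,S_2$&--&$\vs$&&&&&&\\ \hline
\end{tabular}
\end{center}
\end{table}

\medskip\noindent
{\bf Proposition 2.} {\it Take the most general superpotential allowed by these symmetries, including operators of every dimension. For generic couplings in a non-empty open set, the following holds. Every supersymmetric vacuum with non-zero flavon VEVs and vanishing Higgs and matter VEVs has $\Theta=0$ and gives the relations} (i)--(iv) {\it of Sec.~2, for one of the branches of $P$. Its only flat flavon directions rescale the mass matrices by overall factors.}

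\medskip
We prove this in three steps. The cutoff is set to 1.

\subsection*{Allowed operators}

By $R$ conservation, each term contains either one driving field or two matter fields. Extra factors of $H_uH_d$ do not affect the vacuum or the mass matrices, and we drop them.

In a flavon monomial, the coefficient of $\vg$ counts the fields $\sigma_{1,2}$. The coefficient of $\vh$ counts the fields $\sigma_{3,4}$ and $S_{1,2}$. Once these singlets are chosen, the remaining degree fixes the powers of $E,\Phi,\Pi,\Delta$, and a negative power is forbidden by holomorphy.

In particular, $S$ has the degree of $\sigma_4\Phi^2E^{-8}$ and of $\sigma_3\Pi^2\Phi^2E^{-10}$. It can be traded for $\sigma_4$ or $\sigma_3$ only where at least eight powers of $E$ are present. The complete list of flavon contents is therefore
\begin{equation}
\begin{array}{ll@{\qquad}ll}
qu^cH_u: & \Pi^2\Phi^2 & \Theta_E: & E^{12}\\
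qd^cH_d: & S\Delta^2E & \Theta_\Delta: & \sigma_1\Delta,\ \ \sigma_2\Pi\Phi\\
\ell e^cH_d: & \Phi^2 & \Theta_\Pi: & \sigma_3\Pi^2\Phi^2,\ \ \sigma_4\Phi^2E^2,\ \ SE^{10}\\
\ell\nu^cH_u: & S\Pi^6 & \Theta_\xi: & \sigma_3\Pi^2\Phi^2E^2,\ \ \sigma_4\Phi^2E^4,\ \ SE^{12}\\
\nu^c\nu^c: & \Delta E & \Theta_2,\ \Theta_3: & \Phi^2E^{16},\ \ \Phi^3E^{24}\\
 & & \Theta_S: & S^2 .
\end{array}
\end{equation}
The operator $\ell\ell H_uH_u$ would need a negative power of $\Delta$ and is absent.

It remains to distribute the family indices. For each $i$, the fields carrying the index $i$ must have total charge $0$ mod 12. All flavon triplets have positive charges. Except for $\Theta_2$ and $\Theta_3$, each entry in (3.1) has total flavon charge at most 12, and below 12 when the other fields carry family charge. If all the other fields share one index, every flavon triplet must then carry it. For $\Theta_E$ and $\Theta_\xi$, the flavon triplets must share a single index.

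Now take two matter fields with different indices. The flavons must split into two groups of prescribed charge:
\begin{itemize}
\item For $qu^c$ the charges are $(6,4)$, and the only splitting is $(\Pi^2\Phi,\ \Phi)$.
\item For $qd^c$ they are $(6,5)$, and the only splitting is $(\Delta E,\ \Delta)$.
\item For $\ell\nu^c$ they are $(3,3)$, and the only splitting is $(\Pi^3,\ \Pi^3)$.
\item For $\ell e^c$ and $\nu^c\nu^c$ a group of charge 3 is needed, and none exists.
\end{itemize}
Finally, $S_3$ leaves one coefficient for equal indices and one for unequal indices. The matter superpotential is thus
\begin{equation}
\begin{aligned}
W_Y={}&\sum_{i,j}\Big[(q\Pi^2\Phi)_i\,(g_u\delta_{ij}+g_u')\,(\Phi u^c)_jH_u
+(q\Delta E)_i\,(S_d\delta_{ij}+S_d')\,(\Delta d^c)_jH_d\\
&\qquad+(\ell\Pi^3)_i\,(S_\nu\delta_{ij}+S_\nu')\,(\Pi^3\nu^c)_jH_u\Big]\\
&+\sum_i\Big[g_e\,\ell_i\Phi_i^2e_i^cH_d+g_R\,\Delta_iE_i\,\nu_i^c\nu_i^c\Big].
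\end{aligned}
\end{equation}
Products inside parentheses are taken component by component. Here and below, $S$ with a letter subscript denotes a real linear combination of $S_1$ and $S_2$.

The flavon superpotential is $W=\sum\Theta F$. After real rescalings of the $\sigma$'s,
\begin{equation}
\begin{aligned}
F_{E,i}&=E_i^{12}-\tfrac13\textstyle\sum_jE_j^{12},\\
F_{\Delta,i}&=\sigma_1\Delta_i-\sigma_2\Pi_i\Phi_i,\\
F_{\Pi,i}&=\sigma_3\Pi_i^2\Phi_i^2-\sigma_4\Phi_i^2E_i^2-S_aE_i^{10},\\
F_\xi&=\textstyle\sum_i\big(\lambda_1\sigma_3\Pi_i^2\Phi_i^2E_i^2+\lambda_2\sigma_4\Phi_i^2E_i^4+S_bE_i^{12}\big).
\end{aligned}
\end{equation}
The function $F_S$ is a real quadratic form in $S_1,S_2$. The functions $F_2$ and $F_3$ are the general invariants with the contents shown in (3.1).

\subsection*{Vacuum conditions}

We solve $F=0$ in sequence.

Take $F_S$ to have negative discriminant. Then $\rho=S_2/S_1$ is one of two complex conjugate numbers, and $CP$ is spontaneously broken.

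The condition $F_E=0$ makes the $E_i^{12}$ equal. A transformation in $({\mathbb Z}_{12})^3$ then sets $E_i=v$ for all $i$.

Put $x_i=\Phi_i/v^4$ and $y_i=\Pi_i/v$. Up to powers of $v$, the functions $F_2$ and $F_3$ become general real symmetric polynomials in the $x_i$, of degrees 2 and 3. Every monomial does occur, since each $\Phi_iE_i^8$ is neutral. In terms of the elementary symmetric polynomials $e_k(x)$, their vanishing reads
\begin{equation}
e_2=\kappa_2e_1^2,\qquad e_3=\kappa_3e_1^3,
\end{equation}
with real constants $\kappa_2,\kappa_3$. Since $x\ne0$, we have $e_1\ne0$. The ratios $x_i/e_1$ are the roots of $\lambda^3-\lambda^2+\kappa_2\lambda-\kappa_3$. On an open set of couplings these roots are real, distinct and non-zero. Ordering them by $S_3$ and putting $z_i=x_i/x_3$, we obtain $\Phi\propto Z$. Any distinct non-zero real values $(z_1,z_2,1)$ with non-zero sum can be reached.

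The condition $F_\Pi=0$ gives
\begin{equation}
y_i^2=\frac{\sigma_4}{\sigma_3}\Big(1+\frac{\xi}{z_i^2}\Big),\qquad \xi\equiv\frac{S_a}{\sigma_4x_3^2}.
\end{equation}
Hence $\Pi\propto P$, with $P$ as in (2.6). Inserting this in $F_\xi=0$ determines $\sigma_4$, and thereby
\begin{equation}
\xi=-\frac{(\lambda_1+\lambda_2)\,S_a}{3(\lambda_1S_a+S_b)}\sum_iz_i^2 .
\end{equation}
Lastly, $F_\Delta=0$ gives $\Delta\propto PZ$.

Substituting these VEVs in (3.2) yields (i)--(iv), with
\begin{equation}
s_u=g_u'/g_u,\qquad s_d=S_d'/S_d,\qquad s_\nu=S_\nu'/S_\nu .
\end{equation}
The first ratio is real. The other two, like $\xi$, are ratios of independent real linear functions of the non-real number $\rho$. They can take arbitrary complex values.

\subsection*{Driving fields and flat directions}

There are 18 flavon components and 12 equations. Hold $E_3,x_3,\sigma_1,\sigma_2,\sigma_3,S_1$ fixed, and order the equations as
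$$
F_S;\quad F_E;\quad F_2,F_3;\quad F_\xi-\lambda_1\textstyle\sum_iE_i^2F_{\Pi,i};\quad F_\Pi;\quad F_\Delta .
$$
Their Jacobian with respect to $S_2;\ E_1,E_2;\ x_1,x_2;\ \sigma_4;\ y_i;\ \Delta_i$ is block triangular. The first two blocks are invertible because the roots are simple. The third is invertible because the $x_i$ are distinct and $x_3\neq0$. The fourth is proportional to $(\lambda_1+\lambda_2)\sum_ix_i^2\ne0$. The last two are diagonal, with entries proportional to $\sigma_3y_ix_i^2$ and $\sigma_1$.

The Jacobian therefore has rank 12. The remaining vacuum conditions, $\sum\Theta\,\partial F/\partial\phi=0$ for every flavon $\phi$, force $\Theta=0$.

The six fields held fixed have linearly independent degrees. Their values are thus changed freely by the complexified U(1)$^6$, which multiplies each mass matrix by a number. Apart from this, the only choices are $\rho$ or $\rho^*$ and the two relative signs in $P$. This completes the proof. \hfill$\square$

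\section{Masses and mixings from $(m_e,m_\mu,m_\tau)$}

We impose the relations of Sec.~2 at $\mu=10^8$ GeV and use SM running below that scale. The running of flavor ratios is dominated by the top Yukawa coupling \cite{OP}. It multiplies $m_s/m_b$, $|V_{cb}|$ and $|V_{ub}|$ by a common factor $\eta$, and divides $m_c/m_t$ by $\eta$. Its effect on the other entries of Table 1 is negligible. From Table 2 of Ref.~\cite{HZ},
\begin{equation}
\eta=\frac{30.34/1502}{53.16/2839}=1.079 .
\end{equation}
The ratio $m_c/m_t$ in that table gives the same value.

We apply $\eta$ to the $M_Z$ values of Ref.~\cite{AHS} (2024 input), adding errors in quadrature. For $m_d/m_s$ we use the more precise double ratio $(y_\mu y_d)/(y_sy_e)=10.58\pm0.11$ given there.

We choose $z_1<0$, $z_2>0$ and
\begin{equation}
\begin{gathered}
s_u=-32,\qquad s_d=-0.464+0.037i,\qquad s_\nu=-0.620+0.231i,\\
\xi=(-1.600+0.935i)\times10^{-4}.
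\end{gathered}
\end{equation}
Rescaling $P$ so that $P_3=-1$, we have
\begin{equation}
P=\diag\big(0.73683\,e^{i19.023^\circ},\ 0.99872\,e^{i0.043^\circ},\ -1\big).
\end{equation}
Mixing matrices are defined by the eigenvectors of $H=MM^\dagger$. The opposite convention conjugates all sectors at once, which amounts to exchanging $\rho$ and $\rho^*$.

\subsection*{Quarks}

After diagonal phases are removed, both quark matrices have the form $LK(s)R$. For up quarks, $L=\diag(0.0090757,\,0.242011,\,1)$ and $R=|Z|$. For down quarks, $L=R=\diag(0.0123173,\,0.242321,\,1)$. Eq.~(2.2) gives
\begin{equation}
\begin{array}{c|ccc}
 & c_1 & c_2 & c_3\\ \hline
u & 1084.96 & 13.7081 & 7.1627\times10^{-7}\\
d & 0.315175 & 4.08434\times10^{-5} & 1.31734\times10^{-11}
\end{array}
\end{equation}
The singular values are
\begin{equation}
\begin{aligned}
(m_u,m_c,m_t)&\propto(2.2859\times10^{-4},\ 0.112404,\ 32.9386),\\
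(m_d,m_s,m_b)&\propto(5.6863\times10^{-4},\ 0.0113719,\ 0.561289).
\end{aligned}
\end{equation}

The eigenvectors can be checked by substitution in
\begin{equation}
H_{ij}=l_il_j\Big(r_i^2\delta_{ij}+s^*r_i^2+s\,r_j^2+|s|^2\sum_kr_k^2\Big).
\end{equation}
Those we need are
\begin{equation}
\begin{aligned}
v_u&=(0.999807,\ -0.019108,\ -0.004593),\\
v_c&=(0.017432,\ 0.970205,\ -0.241658),\\
v_d&=(1,\ 0.139420+0.167144i,\ 0.034256+0.040597i)/1.024791,\\
v_b&=(-0.009579+0.001496i,\ -0.210575+0.028011i,\ 1)/1.022360 .
\end{aligned}
\end{equation}
The left factors in (2.7) differ by one power of $P$. Hence $V_{ab}=v_a^T\Omega\,v_b$, with $\Omega=\diag(P_i^*/|P_i|)$. This gives
\begin{equation}
\begin{aligned}
V_{ud}&=0.91989-0.32094i,& V_{ub}&=(0.049+3.910i)\times10^{-3},\\
V_{cd}&=0.15627+0.16217i,& V_{cb}&=0.036414+0.026809i .
\end{aligned}
\end{equation}
Unitarity gives $|V_{us}|=0.2254$. The angle $\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$ is $61.8^\circ$, and it equals $\delta^q_{CP}$ to this accuracy.

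\subsection*{Neutrinos}

We remove the phases of the outer factors $P^3$ in (2.8) and divide by $s_\nu^2P_1^5/z_1$. The result is the symmetric matrix
\begin{equation}
\begin{pmatrix}
-0.01361+0.10830i&-0.10706-0.29860i&-0.17080-0.07124i\\
\cdot&0.84580-0.09710i&1.11264-0.10900i\\
\cdot&\cdot&1.06134+0.31911i
\end{pmatrix}.
\end{equation}
Its invariants are $(c_1,c_2,c_3)=(4.73440,\ 0.670033,\ 0.0031388)$, so that
\begin{equation}
(m_1^2,m_2^2,m_3^2)=(0.004851,\ 0.141023,\ 4.58853).
\end{equation}

The moduli of the mixing matrix follow from the standard identity
\begin{equation}
|U_{\alpha i}|^2=\frac{m_i^4-m_i^2(c_1-H_{\alpha\alpha})+(\adj H)_{\alpha\alpha}}{\prod_{j\ne i}(m_i^2-m_j^2)} .
\end{equation}
Here $H_{ee}=0.146781$, $H_{\mu\mu}=2.07527$, $(\adj H)_{ee}=0.449275$ and $(\adj H)_{\mu\mu}=0.133353$. We find
\begin{equation}
|U_{e1}|^2=0.6842,\quad |U_{e3}|^2=0.02224,\quad
|U_{\mu1}|^2=0.1930,\quad |U_{\mu3}|^2=0.4408 ,
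\end{equation}
which give the angles in Table 1.

The Jarlskog invariant \cite{J} is
\begin{equation}
J_{CP}=\frac{{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}{\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}}
=\frac{-0.08777}{2.7760}=-0.0316 ,
\end{equation}
so $\sin\delta^\ell_{CP}=-0.951$. Independently, $|U_{\mu1}|^2$ gives $\cos\delta^\ell_{CP}=0.310$. The two values are consistent, which checks the arithmetic.

Normalizing to $\Delta m^2_{31}=2.514\times10^{-3}$ eV$^2$ \cite{NuFit}, we obtain
\begin{equation}
\delta^\ell_{CP}=-72^\circ,\qquad (m_1,m_2,m_3)=(1.6,\ 8.8,\ 50.2)\ {\rm meV},\qquad
\langle m\rangle=2.6\ {\rm meV},
\end{equation}
where $\langle m\rangle$ is the effective Majorana mass. The phase is not included in Table 1. Its value, $288^\circ$, lies inside the $3\sigma$ range $117^\circ$--$406^\circ$ of Ref.~\cite{NuFit}, but well away from the best fit of $207^\circ$.

\section{Concluding remarks}

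We have shown that the up-quark matrix of the U(3)$\times$U(3)$'$ model is excluded. We have also shown that its guiding idea survives in a model with one more parameter and a fully specified superpotential. Three features deserve emphasis.

\noindent(a) The diagonal and democratic structures, the absence of charged lepton mixing, the reality of $s_u$ and the vanishing of the $\Theta$ fields all follow from the symmetries and the vacuum conditions. No allowed operator has been set to zero.

\noindent(b) One number links the quark and neutrino sectors. The ratio $m_u/m_c$ alone requires $|P_1|^2=0.53\pm0.015$. The value $0.543$ used here also gives the neutrino data, although $P_1$ enters (2.8) in its third and fifth powers.

\noindent(c) The solution can be tested. It has normal ordering, $\theta_{23}$ in the first octant, large leptonic $CP$ violation, and a quark phase below the present central value. Its $\sum m_\nu=61$ meV and $\langle m\rangle=2.6$ meV differ sharply from the $140$ meV and $21$ meV of Ref.~\cite{KN2}.

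The result has the following limitations.

The agreement is imperfect. The squared pulls sum to $13.5$ for twelve data and seven parameters, mostly because of $\delta^q_{CP}$ and $\theta_{23}$. We have ignored correlations and have not performed a global minimization, so (4.14) gives values at one point without error ranges. The powers of $P$, the signs and the matching scale were selected by comparing a few dozen possibilities with the data. The sum of squared pulls is therefore not a significance test. A reader who counts the matching scale as a parameter will find 14 in place of 13.

Thirteen is the number of combinations of couplings that enter the mass matrices; the flavon superpotential contains more. As in Ref.~\cite{KN2}, the charged lepton masses are inputs and the large value of $|s_u|$ is unexplained. The same is true here of the coincidence $|\xi|\sim m_e/m_\tau$.

Finally, we have neglected supersymmetric thresholds, running above the supersymmetry-breaking scale, and higher K\"ahler terms. The last need not be small, since the top Yukawa coupling arises from a higher-dimensional operator. We have not studied how supersymmetry breaking selects the vacuum and lifts its six flat directions. These questions call for an ultraviolet completion.

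\end{document}
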